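\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Defects of Valued Function Fields and the Theorem of Tsen and Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the Finiteness and Independence Theorem of Kuhlmann
and Naseem for the {\it defect} of valued function fields, in arbitrary rank
and characteristic. The Generalized Stability Theorem, on which the original
proof rests, is not assumed. Instead we show that over an algebraically
closed ground field, a nontrivial defect would produce a form without
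nontrivial zeros in more variables than the theorem of Tsen and Lang permits.
We also derive the corresponding results for the {\it completion defect} and
the {\it defect quotient}.
\end{abstract}

\section{Introduction}

We write $vK$, $Kv$ and $\cO_K$ for the value group, residue field and
valuation ring of a valued field $(K,v)$. The symbols $\tilde K$, $K^h$ and
$K^c$ stand for its algebraic closure, henselization and completion, and
$K^{hc}=(K^h)^c$. Fields are taken inside one large algebraically closed
valued field. This fixes henselizations and composita, and allows us to omit
$v$ from the notation.

Our terminology is that of Kuhlmann and Naseem [KN]. An algebraic extension
$L|K$ with $[L^h:K^h]<\infty$ is \textbf{h-finite}. Its \textbf{defect},
\textbf{completion defect} and \textbf{defect quotient} are
\begin{gather*}
d(L|K)=\frac{[L^h:K^h]}{(vL:vK)[Lv:Kv]}\,,\qquad
d_c(L|K)=\frac{[L^{hc}:K^{hc}]}{(vL:vK)[Lv:Kv]}\,,\\[4pt]
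d_q(L|K)=\frac{d(L|K)}{d_c(L|K)}=\frac{[L^h:K^h]}{[L^{hc}:K^{hc}]}\,.
\end{gather*}
The field $K$ is \textbf{defectless}, \textbf{c-defectless} or
\textbf{q-defectless} if $d$, $d_c$ or $d_q$, respectively, equals $1$ on all
of its finite extensions.

An extension $F|K$ of finite transcendence degree is \textbf{without
transcendence defect} if
\[
\trdeg F|K=\dim_\Q (vF/vK)\otimes\Q\;+\;\trdeg Fv|Kv\,.
\]
Equivalently, it has a transcendence basis
$T=\{x_1,\dots,x_r,y_1,\dots,y_s\}$ such that the $vx_i$ are rationally
independent over $vK$, and the $y_j$ have value $0$ and residues algebraically
independent over $Kv$. Such a $T$ is a \textbf{standard valuation
transcendence basis}, or for short a \textbf{standard basis}. We call $F|K$ a
\textbf{subhenselian function field} if $F^h=F_0^h$ for some finitely
generated extension $F_0|K$. Then $F|K(T)$ is h-finite for each transcendence
basis $T$, since generators of $F_0|K$ also generate $F^h$ over $K(T)^h$. One
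sets
\[
\delta(F|K):=\sup_T\,\delta(F|K(T))\qquad(\delta=d,\ d_c,\ d_q),
\]
where $T$ ranges over all transcendence bases of $F|K$, standard or not.

The purpose of this paper is to give a simple proof of the main theorem of
[KN].

\begin{theorem}[Finiteness and Independence Theorem]\label{main}
If $F|K$ is a subhenselian function field without transcendence defect and $T$
is any of its standard bases, then
\begin{equation}\label{indep}
d(F|K)=d(F|K(T))=\max_{N|K\ \mathrm{finite}}\frac{d(N|K)}{d(N.F|F)}<\infty\,.
\end{equation}
Further, $K$ has a finite extension $K'$ such that all algebraic extensions
$L|K'$ satisfy:
\begin{enumerate}
\item $d(L.F|L(T))=1$ for all standard bases $T$ of $F|K$;
\item $d(F|K)=d(L|K)/d(L.F|F)$ whenever $d(L|K)$ is defined, that is, whenever
$L|K$ is h-finite.
\end{enumerate}
\end{theorem}

Ohm [O] proved the independence in the case $\trdeg F|K=\trdeg Fv|Kv$, and
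Khanduja [Kh] for simple transcendental extensions which raise the rational
rank. In [KN] the general case is deduced from Kuhlmann's Generalized
Stability Theorem [K1], which says that a function field without transcendence
defect over a defectless field is defectless. Most of the difficulty lies in
that theorem. Its first versions, by Grauert and Remmert [GR] and Gruson [G],
use nonarchimedean analysis; see also [BGR] and [O]. Kuhlmann's proof reduces
to Galois extensions of degree $p$ and finds normal forms for them. Other
proofs, in varying generality, are due to Temkin [Tem] and Teissier [Tei]. The
most recent one we know of, by Ducros, Hrushovski, Loeser and Ye
[DHLY, Appendix~A], uses the model theory of algebraically closed valued
fields.

We replace this input by a count of variables. Suppose that $K$ is
algebraically closed and $T$ consists of $n$ elements whose values are
rationally independent over $vK$. From an extension of $K(T)^h$ of degree $m$
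and ramification index $e$, we build a form of degree $m$ in $m^{n+1}/e$
variables which has no nontrivial zero. The theorem of Tsen and Lang allows at
most $m^n$ variables, so $m=e$. A refinement of the valuation reduces every
standard basis to this case. The argument needs no ramification theory or
model theory, no reduction to rank $1$ or transcendence degree $1$, and no
distinction of characteristics. We include the short proof of the theorem of
Tsen and Lang, so that from valuation theory only textbook facts are assumed.

The forms we use are variants of the classical normic forms (cf.\ [L]), but we
are not aware of an earlier application of them to the stability theorem. The
way from algebraically closed to arbitrary ground fields, by descent to a
finite extension of $K$ and comparison of two towers, follows [KN]. We carry
out the descent with a valuation basis, much as in [Tem], which avoids the
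lemma on henselian elements quoted in [KN]. Theorem~\ref{main} is proved in
Section~\ref{secFF}.

In Section~\ref{secC} we obtain the companion results of [KN], for which one
more lemma is needed.

\begin{theorem}\label{mainc}
Let $F|K$, $T$ and $K'$ be as in Theorem~\ref{main}, and let $\delta$ be $d_c$
or $d_q$. Then
\[
\delta(F|K)=\delta(F|K(T))\qquad\text{and}\qquad
d(F|K)=d_c(F|K)\cdot d_q(F|K)\,.
\]
If $vK$ is not cofinal in $vF$, then $d_q(F|K)=1$. If it is cofinal, then for
all finite $L|K'$,
\begin{equation}\label{maxc}
\delta(F|K)=\frac{\delta(L|K)}{\delta(L.F|F)}
=\max_{N|K\ \mathrm{finite}}\frac{\delta(N|K)}{\delta(N.F|F)}\,.
\end{equation}
\end{theorem}

The stability theorem for defectless fields and its two variants from [KN]
now become consequences.

\begin{corollary}\label{stab}
Let $F|K$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[a)] If $K$ is defectless, then so is $F$, and $d(F|K)=1$.
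\item[b)] If $K$ is c-defectless and $vK$ is cofinal in $vF$, then $F$ is
c-defectless and $d_c(F|K)=1$.
\item[c)] If $K$ is q-defectless, or if $vK$ is not cofinal in $vF$, then $F$
is q-defectless and $d_q(F|K)=1$.
\end{enumerate}
\end{corollary}

\section{Norm forms and the defect}

General references for the facts recalled below are [B, Chapter~VI], [E] and
[EP].

\subsection{Henselization and composition}\label{secH}

The henselization $E^h$ is the smallest henselian field containing $E$. It has
the same value group and residue field as $E$, and $M^h=M.E^h$ for algebraic
$M|E$. If $M|E$ is finite and $v_1,\dots,v_g$ are the extensions of $v$ from
$E$ to $M$, then
\begin{equation}\label{fund}
[M:E]=\sum_{i=1}^g\,[M^{h(v_i)}:E^{h(v_i)}]\;\geq\;
\sum_{i=1}^g\,(v_iM:vE)[Mv_i:Ev]\,,
\end{equation}
where $h(v_i)$ indicates henselization with respect to $v_i$. In particular,
the defect of an h-finite extension is at least $1$. By its definition, it is
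multiplicative in towers.

A valuation $u$ on $Ev$ gives rise to the composite valuation $w=v\circ u$ on
$E$, and to an exact sequence
\begin{equation}\label{exact}
0\longrightarrow u(Ev)\longrightarrow wE\longrightarrow vE\longrightarrow 0\,.
\end{equation}
Suppose that $(E,v)$ is henselian and $M|E$ is finite. Then the extensions of
$w$ to $M$ are the valuations $w_i=v\circ u_i$, where $u_i$ runs through the
extensions of $u$ to $Mv$. By (\ref{exact}),
\begin{equation}\label{ecomp}
(w_iM:wE)=(vM:vE)\cdot(u_i(Mv):u(Ev))\,.
\end{equation}

\subsection{Forms and defectless fields}

The following result is classical ([Ts], [L]), and so is its proof.

\begin{lemma}[Tsen--Lang]\label{TL}
Let $H$ be a field of transcendence degree $n$ over an algebraically closed
field $K$. A form $\Phi$ over $H$ of degree $m\geq1$ in $q>m^n$ variables has
a nontrivial zero in $H^q$.
\end{lemma}
\begin{proof}
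Take a transcendence basis $T$ of $H|K$. The coefficients of $\Phi$ generate a
finite extension of $K(T)$; let $b_1,\dots,b_k$ be a basis of it. We look for
a zero of the shape
\[
X_i=\sum_{j=1}^k f_{ij}\,b_j\qquad(1\leq i\leq q),
\]
where the $f_{ij}\in K[T]$ have degree $<\nu$ in each variable. Their
coefficients are $qk\nu^n$ unknowns. Expand $\Phi(X_1,\dots,X_q)$ in the basis
$b_1,\dots,b_k$. After multiplication by a common denominator independent of
$\nu$, the $k$ coordinates are polynomials in $T$ of degree $<m\nu+c$ in each
variable, with $c$ independent of $\nu$. Their coefficients are forms of
degree $m$ in the unknowns. So we have to solve at most $k(m\nu+c)^n$
homogeneous equations over $K$. Since $q>m^n$, there are more unknowns than
equations when $\nu$ is large. As $K$ is algebraically closed, there is then a
nontrivial solution.
\end{proof}

Here is the central step of the paper.

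\begin{proposition}\label{key}
Let $H$ be a henselian field of transcendence degree $n$ over an algebraically
closed subfield $K$, and assume that $vH/vK\simeq\Z^n$. Then $[M:H]=(vM:vH)$
for every finite extension $M|H$.
\end{proposition}
\begin{proof}
Set $m=[M:H]$ and $e=(vM:vH)\leq m$. The group $vK$ is divisible, so $vM/vK$
is torsion free. It contains $\Z^n$ with finite index, and hence is itself
isomorphic to $\Z^n$. Using the divisibility of $vK$ again, we get
$(vM:m\,vM)=m^n$.

Since $H$ is henselian, conjugate elements have equal values, so
$v\Norm_{M|H}(z)=m\,vz$ for $z\in M^\times$. Thus $m\,vM$ is a subgroup of
$vH$, and its index is $\kappa=m^n/e$. Choose $a_1,\dots,a_\kappa\in H^\times$
whose values represent its cosets, and consider
\[
\Phi(z_1,\dots,z_\kappa)=\sum_{i=1}^{\kappa}a_i\Norm_{M|H}(z_i)
\qquad(z_i\in M).
\]
The values of the nonzero summands lie in distinct cosets, so they are
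distinct. Therefore $\Phi$ vanishes only if all $z_i$ are $0$. In coordinates
with respect to a basis of $M|H$, $\Phi$ is a form over $H$ of degree $m$ in
$\kappa m$ variables. Lemma~\ref{TL} yields $\kappa m\leq m^n=\kappa e$, that
is, $m\leq e$.
\end{proof}

\subsection{Standard transcendence bases}

Let $T=\{x_1,\dots,x_r,y_1,\dots,y_s\}$ be a standard basis of $K(T)|K$. By
[B, Chapter~VI, \S10], the value of a polynomial in $T$ over $K$ is given by
\begin{equation}\label{mono}
v\sum_\mu c_\mu T^\mu=\min_\mu\,(vc_\mu+vT^\mu)\,,
\end{equation}
and
\begin{equation}\label{groups}
vK(T)=vK\oplus\bigoplus_{i=1}^r\Z vx_i\,,\qquad
K(T)v=Kv(y_1v,\dots,y_sv)\,.
\end{equation}
If $L|K$ is algebraic, then $T$ is a standard basis of $L(T)|L$ for every
extension of $v$ to $L(T)$, because $vL/vK$ is a torsion group and $Lv|Kv$ is
algebraic.

\begin{proposition}\label{acl}
If $K$ is algebraically closed, then $d(M|K(T))=1$ for every h-finite
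extension $M|K(T)$.
\end{proposition}
\begin{proof}
Set $H=K(T)^h$ and replace $M$ by $M^h$. On the rational function field
$Hv=Kv(y_1v,\dots,y_sv)$, take a valuation $u$ which is trivial on $Kv$ and
has value group $\Z^s$, for instance the lexicographic monomial valuation. Put
$w=v\circ u$. By (\ref{exact}) and (\ref{groups}), $wH/wK$ is an extension of
$\Z^r$ by $\Z^s$, so it is isomorphic to $\Z^{r+s}$. As $r+s=\trdeg H|K$,
Proposition~\ref{key} applies to every henselization of $(H,w)$. With $u_i$
and $w_i$ as in Section~\ref{secH}, we obtain from (\ref{fund}) and
(\ref{ecomp}) that
\begin{align*}
[M:H]&=\sum_i\,[M^{h(w_i)}:H^{h(w_i)}]=\sum_i\,(w_iM:wH)\\
&=(vM:vH)\sum_i\,(u_i(Mv):u(Hv))\;\leq\;(vM:vH)[Mv:Hv]\,.
\end{align*}
The last step is (\ref{fund}) for the extension $Mv|Hv$ and the valuation $u$.
\end{proof}

\begin{lemma}\label{const}
If $L|K$ is h-finite, then $[L(T)^h:K(T)^h]=[L^h:K^h]$ and
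$d(L(T)|K(T))=d(L|K)$. If moreover $K$ is henselian, then $v$ has only one
extension from $K(T)$ to $L(T)$.
\end{lemma}
\begin{proof}
Replacing $K$ and $L$ by their henselizations does not change $K(T)^h$ and
$L(T)^h$. So we may assume that $K$ is henselian and $L|K$ is finite. Every
extension of $v$ from $K(T)$ to $L(T)$ then agrees with $v$ on $L$, hence on
$L(T)$ by (\ref{mono}). Now (\ref{fund}) gives
$[L(T)^h:K(T)^h]=[L(T):K(T)]=[L:K]$. By (\ref{groups}), the extensions
$L(T)|K(T)$ and $L|K$ also have the same ramification index and the same
inertia degree.
\end{proof}

\subsection{The defect of subhenselian function fields}\label{secFF}

Let $F|K$ be a subhenselian function field with standard basis $T$. For
algebraic $L|K$ we have
\[
L(T)^h=L.K(T)^h\qquad\text{and}\qquad (L.F)^h=L.F^h=(L.F_0)^h\,,
\]
so $L.F|L$ is again a subhenselian function field with standard basis $T$.

\begin{lemma}\label{desc}
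There is a finite extension $K'|K$ such that $d(L.F|L(T))=1$ for all algebraic
extensions $L|K'$.
\end{lemma}
\begin{proof}
Choose $a_1,\dots,a_e\in\tilde K.F$ whose values represent the cosets of
$v\tilde K(T)$ in $v(\tilde K.F)$, and $b_1,\dots,b_f\in\tilde K.F$ whose
residues form a basis of $(\tilde K.F)v$ over $\tilde K(T)v$. The products
$a_ib_j$ are linearly independent over $\tilde K(T)^h$. By
Proposition~\ref{acl}, they form a basis of $(\tilde K.F)^h$ over this field.
Take a basis $z_1,\dots,z_k$ of $F^h|K(T)^h$ and write
\[
z_l=\sum_{i,j}c_{ijl}\,a_ib_j\qquad\text{with}\quad
c_{ijl}\in\tilde K(T)^h=\tilde K.K(T)^h\,.
\]
Choose $K'|K$ finite such that all $a_i,b_j$ lie in $K'.F$ and all $c_{ijl}$
lie in $K'(T)^h$.

Let $L|K'$ be algebraic. Over $L(T)^h$, the field $(L.F)^h$ is spanned by the
$z_l$, hence by the $a_ib_j$. So its degree is at most $ef$. On the other
hand, the $va_i$ are distinct modulo $vL(T)$ and the $b_jv$ are linearly
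independent over $L(T)v$. So the ramification index is at least $e$ and the
inertia degree is at least $f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $T$ be a standard basis and $L|K$ h-finite. We compute $d(L.F|K(T))$ once
through $F$ and once through $L(T)$. With Lemma~\ref{const}, this gives
\begin{equation}\label{tower}
d(F|K(T))=d(L.F|L(T))\cdot\frac{d(L|K)}{d(L.F|F)}\,.
\end{equation}
The first factor on the right is at least $1$, and by Lemma~\ref{desc} it
equals $1$ for some finite $L|K$. Hence the finite number $d(F|K(T))$ is the
maximum in (\ref{indep}). In particular, it does not depend on $T$.

If $T_0$ is an arbitrary transcendence basis of $F|K$, then $F|K(T_0)$ is
algebraic, so $K(T_0)|K$ is without transcendence defect. It therefore has a
standard basis $T$, which is also one of $F|K$. By multiplicativity,
\begin{equation}\label{arb}
d(F|K(T_0))\leq d(F|K(T))\,.
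\end{equation}
This completes the proof of (\ref{indep}).

Now take $K'$ from Lemma~\ref{desc} for one standard basis $T_1$, and let
$L|K'$ be algebraic. We apply (\ref{indep}) to $L.F|L$ and find that
$d(L.F|L(T))=d(L.F|L(T_1))=1$ for every standard basis $T$ of $F|K$. This is
assertion~1. Substituting it in (\ref{tower}) gives assertion~2.
\end{proof}

\section{The Completion Defect and the Defect Quotient}\label{secC}

We recall three facts about completions (see [B, Chapter~VI, \S5] and
[W, Theorem~32.19]). The completion of a henselian field is henselian, with
the same value group and residue field. If $M|E$ is finite, then $M^c=M.E^c$.
If in addition $E$ is complete and nontrivially valued, then all $E$-linear
maps $M\to E$ are continuous. By the first two facts, $d_c$ and $d_q$ are at
least $1$ and multiplicative in towers of h-finite extensions.

\subsection{The case of constant extensions}

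We use that $\cO_{E^h}$ is the henselization of the local ring $\cO_E$, and
that a domain integral over a henselian local ring is a henselian local ring
(see [R]). These facts have the following standard consequence.

\begin{lemma}\label{ring}
If $M|E$ is finite and $v$ has only one extension from $E$ to $M$, then
$\cO_M$ generates $\cO_{M^h}$ as an $\cO_{E^h}$-module.
\end{lemma}
\begin{proof}
The module $B$ in question is a subring of $\cO_{M^h}$. As $\cO_M$ is integral
over $\cO_E$, the ring $B$ is integral over $\cO_{E^h}$, hence local and
henselian. Since $\cO_{M^h}$ is integral over $B$, the inclusions
$\cO_M\subseteq B\subseteq\cO_{M^h}$ are local. The universal property of the
henselization gives a local $\cO_M$-homomorphism
$\cO_{M^h}\to B\subseteq\cO_{M^h}$, and by uniqueness it is the identity.
\end{proof}

The next lemma is due to [KN], where its proof depends on the stability
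theorem and on an approximation theorem from [K2]. We prove it directly.

\begin{lemma}\label{constq}
Let $T$ be a standard basis of $K(T)|K$, and let $L|K$ be finite. Then
$d_q(L(T)|K(T))$ equals $d_q(L|K)$ if $vK$ is cofinal in $vK(T)$, and equals
$1$ otherwise.
\end{lemma}
\begin{proof}
We may assume that $v$ is nontrivial on $K(T)$, and that $K$ and $L$ are
henselian. In view of Lemma~\ref{const}, we have to show that
$[L(T)^{hc}:K(T)^{hc}]$ is $[L^c:K^c]$ in the cofinal case and $[L:K]$
otherwise. In the cofinal case, the henselian fields $K(T)^{hc}$ and
$L(T)^{hc}$ contain $K^c$ and $L^c$, respectively. Replacing $K,L$ by
$K^c,L^c$ then leaves these two fields unchanged, and $T$ remains standard. So
in that case we may assume that $K$ is complete. In both cases, since
$L(T)^{hc}=L.K(T)^{hc}$, it remains to show that a basis $\ell_1,\dots,\ell_k$
of $L|K$ is linearly independent over $K(T)^{hc}$.

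There is $b\in K(T)^\times$ such that
\begin{equation}\label{bound}
v\sum_i c_i\ell_i\;\leq\;vb+\min_i vc_i
\end{equation}
for all $c_1,\dots,c_k\in K$. In the cofinal case this expresses the
continuity of the coordinate maps $L\to K$. In the other case, any $b$ with
$vb>vK$ will do, because then $vb>vL$.

Applying (\ref{mono}) over $L$ and over $K$, we see that (\ref{bound}) holds
for $c_i\in K[T]$, and hence for $c_i\in K(T)$. Thus
$b\,\cO_{L(T)}\subseteq\sum_i\cO_{K(T)}\,\ell_i$. By Lemmas~\ref{const} and
\ref{ring}, the $\ell_i$ form a basis of $L(T)^h|K(T)^h$, and
\[
b\,\cO_{L(T)^h}\subseteq\sum_i\cO_{K(T)^h}\,\ell_i\,.
\]
So the coordinate maps $L(T)^h\to K(T)^h$ of this basis are continuous. They
extend to $K(T)^{hc}$-linear maps $\lambda_i:L(T)^{hc}\to K(T)^{hc}$ with
$\lambda_i(\ell_i)=1$ and $\lambda_i(\ell_j)=0$ for $j\neq i$. This proves the
linear independence.
\end{proof}

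\subsection{The case of function fields}

\begin{proof}[\bf Proof of Theorem~\ref{mainc}]
Let $T$ be a standard basis. Note that $vK$ is cofinal in $vF$ exactly when it
is cofinal in $vK(T)$. For finite $L|K'$, assertion~1 of Theorem~\ref{main}
and the inequalities $d_c,d_q\geq1$ show that
\begin{equation}\label{one}
d_c(L.F|L(T))=d_q(L.F|L(T))=1\,.
\end{equation}

Suppose that $vK$ is cofinal in $vF$. By Lemmas~\ref{const} and \ref{constq},
$\delta(L(T)|K(T))=\delta(L|K)$ for all finite $L|K$. Hence (\ref{tower})
holds for these $L$ with $\delta$ in place of $d$. Together with (\ref{one}),
this shows that $\delta(F|K(T))$ equals the second and third terms of
(\ref{maxc}).

If $vK$ is not cofinal in $vF$, then (\ref{one}) and Lemma~\ref{constq} give
\[
d_q(F|K(T))\leq d_q(K'.F|K(T))=d_q(K'.F|K'(T))\cdot d_q(K'(T)|K(T))=1\,.
\]
So $d_q(F|K(T))=1$ and $d_c(F|K(T))=d(F|K)$.

In either case, $\delta(F|K(T))$ is the same for all standard bases $T$. Since
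(\ref{arb}) also holds for $\delta$, this common value is $\delta(F|K)$. The
product formula now follows from $d=d_c\,d_q$ for the extension $F|K(T)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{stab}]
Let $\delta$ be $d$, $d_c$ or $d_q$ in case a), b) or c), respectively. Take a
standard basis $T$ of $F|K$ and a finite extension $M|F$. Then $M|K$ is a
subhenselian function field with standard basis $T$. By the hypothesis,
Theorems~\ref{main} and \ref{mainc} give $\delta(M|K)=1$. Therefore
\[
\delta(M|F)\cdot\delta(F|K)=\delta(M|F)\cdot\delta(F|K(T))=\delta(M|K(T))=1\,,
\]
and both factors on the left are equal to $1$.
\end{proof}

\end{document}
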